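# Exact ground states and critical chemical potential of the (3+1)-dimensional Skyrme model in a flat box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a Bogomolny-type bound for the original Skyrme model in a flat box which, unlike the Faddeev bound, can be saturated. It assumes no ansatz. Above an explicit pressure it is saturated precisely by the analytic baryonic layers. These are therefore the absolute minima of the energy in their topological sector, unique up to two constant phases and nonlinearly stable. Every baryon number and every baryon density occurs. For thin boxes we find the exact isospin chemical potential, $1/(2\sqrt\lambda)$, up to which the layer is the ground state. It lies below the critical value obtained within the ansatz. We also prove that thick layers of large area are unstable, so a restriction on the thickness is necessary.

## 1 Introduction

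The Skyrme model [1] describes baryons as topological solitons of the pion field [2]. Its energy obeys the Faddeev bound [3], which is attained on a three-sphere but not in flat space [4]. Ground states in flat space have therefore been studied mostly by numerical methods.

Alvarez, Canfora, Dimakis and Paliathanasis [5] found analytic Skyrmions in a flat box by reducing the field equations to the sine-Gordon equation. They also computed a critical isospin chemical potential from the reduced equation. Their solutions, now called baryonic layers, have been extended to arbitrary baryon number and to $SU(N)$ [6, 7], and there are analogous tubes [8, 9]. A review is [10].

Solving the field equations does not show that a configuration is a ground state, and the known stability results concern special perturbations. Those of [8, 9] are essentially variations of the profile. The closest study, by Canfora, Lagos, Pais and Vera [7], treats numerically a family of linear perturbations with one free radial function. Canfora [11] obtained a saturated bound for magnetized layers, but in the gauged sigma model and within an ansatz. Related first-order constructions appear in [12].

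Here we compare the layers with *all* fields in their topological sector. We show that thin layers saturate a new bound on the energy plus a pressure times the volume. For example, if the box of [5] is shortened across the layer by a factor of three or more, its Skyrmion is the absolute minimum for all values of the couplings and of the box size. To our knowledge these are the first explicit solutions of the original Skyrme model in flat space, with non-zero baryon number, that are proved to be energy minimizers. We then determine the exact critical chemical potential of thin boxes, and we show that thick layers are unstable.

The method is that of null Lagrangians, familiar from nonlinear elasticity [13]. Topological densities with field-dependent weights and the inequality of arithmetic and geometric means were used for Skyrme bounds in [14]. First-order equations at non-zero pressure were used for the BPS Skyrme model in [15]. The new ingredient is a combination of null Lagrangians, including ones built from the windings on the walls, that is exact for the original model.

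Section 2 sets up the model and the layers. Section 3 contains the bound, the stability estimate and the critical chemical potential. Section 4 treats thick layers, and Section 5 concludes.

## 2 The Skyrme Model

We use the Lagrangian of [5],

$$
\mathcal L=\frac K4\,\mathrm{Tr}\Big(R_\mu R^\mu+\frac\lambda8[R_\mu,R_\nu][R^\mu,R^\nu]\Big),\qquad R_\mu=U^{-1}\partial_\mu U ,
$$

and measure lengths in units of $\sqrt\lambda$ and energies in units of $K\sqrt\lambda/2$. For $U=n^0+in^j\sigma_j\in SU(2)$ write

$$
\Phi_1=n^3+in^0=c\,e^{i\alpha},\qquad \Phi_2=n^1+in^2=s\,e^{i\beta},
$$

where $c=\cos h$, $s=\sin h$ and $0\le h\le\pi/2$. This only fixes coordinates on $S^3$: the functions $h,\alpha,\beta$ depend on all the space coordinates. Set

$$
X=\nabla h,\qquad Y=c\nabla\alpha,\qquad Z=s\nabla\beta,\qquad D=X\cdot(Y\times Z).
$$

All fields are taken to be Lipschitz. Then $X=Z=0$ almost everywhere on $\{h=0\}$, and $X=Y=0$ almost everywhere on $\{h=\pi/2\}$.

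The isospin chemical potential enters through $\partial_0\to\partial_0+\bar\mu[i\sigma_3,\cdot\,]$. Put $\nu=2\sqrt\lambda\,\bar\mu$ and $w=1-\nu^2s^2$. The grand potential of a static field is $\mathcal G_\nu=\int W$, where

$$
W=w\big(|X|^2+|Y|^2\big)+|Z|^2+|X\times Y|^2+|Y\times Z|^2+|Z\times X|^2-\nu^2s^2 . \tag{1}
$$

The static energy is $E=\mathcal G_0$.

The box is $\Omega=[0,L]\times\mathbb T$, where $\mathbb T$ is any flat two-torus, of area $\mathcal A$. Its coordinates are $x$ and $\mathbf y=(y,z)$, and $e$ is the unit vector along $x$. On the walls we impose the conditions of [5],

$$
h=0\ \text{ at } x=0,\qquad h=\pi/2\ \text{ at } x=L. \tag{2}
$$

Thus the walls are mapped into two linked great circles, along which the field is free to slide. There are unique vectors $a,b\perp e$ such that $\alpha(0,\mathbf y)-a\cdot\mathbf y$ and $\beta(L,\mathbf y)-b\cdot\mathbf y$ are periodic real functions. These winding vectors are homotopy invariants, and so is the baryon number, oriented as

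$$
B=\frac1{2\pi^2}\int_\Omega D .
$$

We fix $a,b$ with $j=e\cdot(a\times b)>0$ and define

$$
N=\frac{\mathcal A j}{4\pi^2}\in\mathbb N,\qquad k=\max(|a|,|b|).
$$

Let $\Sigma$ be the set of all fields satisfying (2) with windings $a,b$ and $B=N$.

To describe the layers, put $p=c\,a$ and $q=s\,b$. Let $S$ be the $2\times2$ matrix with rows $p,q$. Then $|S|^2=|p|^2+|q|^2\le k^2$ and $d=\det S=jsc$. For $\nu^2\le1$ and a constant $\Pi$, define the following functions of $h$:

$$
A=w+|S|^2,\qquad C=\Pi-\nu^2s^2+w|p|^2+|q|^2+d^2,\qquad f=\sqrt{C/A}. \tag{3}
$$

We take $\Pi$ such that $C>0$ on $[0,\pi/2]$. The layer is the field

$$
h=H(x),\qquad \alpha=a\cdot\mathbf y+\alpha_0,\qquad \beta=b\cdot\mathbf y+\beta_0,\qquad H'=f(H),\quad H(0)=0, \tag{4}
$$

with constant phases $\alpha_0,\beta_0$. It belongs to $\Sigma$ when $L$ equals

$$
L(\Pi)=\int_0^{\pi/2}\frac{dh}{f}. \tag{5}
$$

This function decreases strictly from $\infty$ to $0$, so each box has one layer, up to the phases.

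For $\nu=0$ and $|a|=|b|$, the profile obeys the sine-Gordon equation $(1+k^2)H''=\frac14j^2\sin4H$. The Skyrmion of [5], whose box has size $\ell$, is the case

$$
a\perp b,\qquad |a|^2=|b|^2=k^2=\frac{\lambda}{2\ell^2},\qquad kL=\sqrt2\,\pi,\qquad N=1. \tag{6}
$$

## 3 The bound and its Skyrmions

### 3.1 Topological integrals

Let $M$ be the $2\times2$ matrix with rows

$$
M_Y=X_xY-Y_xX,\qquad M_Z=X_xZ-Z_xX,
$$

where $X_x=e\cdot X$ and so on. Both rows are orthogonal to $e$. For every field satisfying (2) with windings $a,b$, and every continuous function $\psi$, we have

$$
\begin{gathered}
\int_\Omega\psi(h)X_x=\mathcal A\int_0^{\pi/2}\psi\,dh,\qquad
\int_\Omega\psi(h)M=\mathcal A\int_0^{\pi/2}\psi\,S\,dh,\\
\int_\Omega\psi(h)D=4\pi^2B\int_0^{\pi/2}\psi\,sc\,dh .
\end{gathered}\tag{7}
$$

All the integrands on the left are bounded and vanish where $X=0$. By dominated convergence it is therefore enough to prove (7) for smooth $\psi$ supported inside $(0,\pi/2)$.

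The first identity follows by integration in $x$.

For the row $M_Y$, put $\Psi(h)=-\int_h^{\pi/2}\psi c$. The form $\Psi\,d\alpha$ is smooth on $S^3$, because $\Psi$ vanishes near the circle where $\alpha$ is undefined and is constant near the other one. Its exterior derivative is $\psi c\,dh\wedge d\alpha$. Pull it back, wedge with $dz$ or $dy$, and apply Stokes' theorem. Only the wall $x=0$ contributes, and it gives $\int\psi M_Y=-\Psi(0)\mathcal A\,a$, as claimed. For $M_Z$ use $\Psi\,d\beta$ with $\Psi=\int_0^h\psi s$.

For the last identity put $\gamma=\int_0^{\pi/2}\psi sc$ and $\Psi=\int_0^h\psi sc-\gamma s^2$. Near the two circles $\Psi$ is a multiple of $s^2$ and of $c^2$ respectively, so $\Psi\,d\alpha\wedge d\beta$ is smooth on $S^3$. Its derivative is $\psi-2\gamma$ times the volume form. Its pullback to the walls vanishes, since their images are one-dimensional. Hence $\int\psi D=2\gamma\int D$.

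The last identity also shows that $B$ is an integer. It is the degree of the field over the complement of the two circles.

### 3.2 An identity for the energy

From now on $f,p,q,w,d$ are evaluated at the local value of $h$ of an arbitrary field. We write $\langle\cdot,\cdot\rangle$ for the Euclidean product of matrices, and $\operatorname{cof}S$ for the cofactor matrix, so that $\langle\operatorname{cof}S,S\rangle=2d$. Define

$$
\Delta=w(f^2-|p|^2)-|q|^2,
$$

$$
\Gamma_Y=|Y|^2-\frac2f\,p\cdot M_Y+\frac{|p|^2|X|^2}{f^2},
$$

and define $\Gamma_Z$ in the same way with $Z,q,M_Z$. Set

$$
G_2=\Delta\,|X/f-e|^2+w\,\Gamma_Y+\Gamma_Z, \tag{8}
$$

$$
\begin{aligned}
G_4={}&|X\times Y|^2+|Y\times Z|^2+|Z\times X|^2\\
&-\frac2f\big\langle f^2S-d\operatorname{cof}S,\,M\big\rangle-\frac{4d}{f}D+f^2|S|^2-d^2,
\end{aligned}\tag{9}
$$

$$
\mathcal N=\frac1f\Big[\Delta X_x+w\,p\cdot M_Y+q\cdot M_Z+\big\langle f^2S-d\operatorname{cof}S,\,M\big\rangle+2dD\Big].
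$$

Then, pointwise,

$$
W+\Pi=2\mathcal N+G_2+G_4. \tag{10}
$$

Indeed, on the right the terms linear in $X_x$, $M$ and $D$ cancel. The coefficient of $|X|^2$ is $(\Delta+w|p|^2+|q|^2)/f^2=w$. The terms without derivatives add up to $\Delta+f^2|S|^2-d^2$, which equals $\Pi-\nu^2s^2$ because $Af^2=C$.

The integral of $\mathcal N$ is given by (7). The terms in $X_x$ and $M$ contribute $\mathcal A\int(fA-2d^2/f)\,dh$. The term in $D$ contributes $\mathcal A(B/N)\int(2d^2/f)\,dh$. Therefore

$$
\mathcal G_\nu+\Pi\mathcal AL=\mathcal Q+\int_\Omega(G_2+G_4), \tag{11}
$$

where the topological term is

$$
\mathcal Q=2\mathcal A\int_0^{\pi/2}\sqrt{AC}\,dh+4\mathcal A\Big(\frac BN-1\Big)\int_0^{\pi/2}\frac{d^2}{f}\,dh .
$$

It remains to find the signs of $G_2$ and $G_4$. Put $\tilde p=(X_xp-(p\cdot X)e)/f$. Then $p\cdot M_Y=f\,Y\cdot\tilde p$, and

$$
\Gamma_Y=|Y-\tilde p|^2+f^{-2}\big(e\cdot(p\times X)\big)^2. \tag{12}
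$$

The same formula holds for $\Gamma_Z$. Thus $G_2\ge0$ whenever $\Delta\ge0$.

At a given point, we may rotate the pair $(Y,Z)$ by an element of $SO(2)$ and rotate space about $e$. If $S$ is transformed accordingly, then $S$, $\operatorname{cof}S$ and $M$ all transform alike, and (9) is unchanged. Since $d\ge0$, we may therefore assume that $S=\mathrm{diag}(u,v)$ with $u,v\ge0$. The entries of $M$ are

$$
M_Y=\big((X\times Y)_z,\,-(X\times Y)_y\big),\qquad M_Z=\big(-(Z\times X)_z,\,(Z\times X)_y\big).
$$

Expanding the squares shows that

$$
\begin{aligned}
G_4={}&\Big(1-\frac{v^2}{f^2}\Big)|X\times Y-fu\,e_z|^2+\Big(1-\frac{u^2}{f^2}\Big)|Z\times X-fv\,e_y|^2\\
&+\Big[|Y\times Z|^2+\frac{u^2}{f^2}|Z\times X|^2+\frac{v^2}{f^2}|X\times Y|^2+u^2v^2-\frac{4uv}{f}D\Big].
\end{aligned}\tag{13}
$$

The determinant of the three cross products is $D^2$, so $|Y\times Z|\,|Z\times X|\,|X\times Y|\ge D^2$. By the inequality of arithmetic and geometric means, the first four terms in the bracket add up to at least $4uv|D|/f$. The bracket is thus non-negative. Hence

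$$
G_4\ge\Big(1-\frac{|S|^2}{f^2}\Big)|M-fS|^2\ge0\qquad\text{if } f^2\ge|S|^2. \tag{14}
$$

On diagonal gradients the bracket is a rescaling of the Choi–Lam quartic [16], which is non-negative but is not a sum of squares of polynomials. The usual completion of squares would not produce it.

On the layer, $X=fe$, $Y=p$ and $Z=q$. By (12) and (13), $G_2$ and $G_4$ vanish there together with their first variations. So (11) confirms that every layer solves the full field equations. It also gives $\partial\mathcal G_\nu/\partial L=-\Pi\mathcal A$ along the family of layers, so $\Pi$ is the pressure on the walls.

### 3.3 Saturation of the bound

Let $\nu^2<1$ and define

$$
\Pi_*=\nu^2+\frac{k^4}{1-\nu^2},\qquad L_*=L(\Pi_*).
$$

**Result I.** *Let $\Pi\ge\Pi_*$. In a box of any thickness, every field satisfying (2) with windings $a,b$ obeys*

$$
\mathcal G_\nu+\Pi\mathcal AL\ge\mathcal Q. \tag{15}
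$$

*Equality holds if and only if $L=L(\Pi)$ and the field is the layer (4). In particular, for $L\le L_*$ the layer is the absolute minimum of $\mathcal G_\nu$ in $\Sigma$, and it is unique up to $\alpha_0,\beta_0$.*

To prove this, use (3) to get

$$
A\Delta=w(\Pi-\nu^2s^2+d^2)-|S|^2\big(w|p|^2+|q|^2\big)\ge w\,(d^2+\Pi-\Pi_*). \tag{16}
$$

Here we used $1-\nu^2\le w\le1$ and $|S|^2\le k^2$. Thus $\Delta\ge0$, which implies $f^2\ge|p|^2+|q|^2/w\ge|S|^2$. Both $G_2$ and $G_4$ are non-negative, and (15) follows from (11).

Suppose that equality holds. Almost everywhere on $\{h=0\}\cup\{h=\pi/2\}$ we have $\mathcal N=0$, so that $G_2+G_4=W+\Pi\ge\Pi-\nu^2>0$. This set therefore has measure zero. Elsewhere $d>0$, so $\Delta>0$, and $G_2=0$ gives the first-order equations

$$
X=f(h)\,e,\qquad Y=p,\qquad Z=q .
$$

Now introduce the Lipschitz function

$$
\xi=\int_0^{h}\frac{dh'}{f(h')}-x,\qquad \nabla\xi=X/f-e. \tag{17}
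$$

It is constant and vanishes at $x=0$. Hence $h=H(x)$ and $L=L(\Pi)$. The other two equations then give $\nabla\alpha=a$ and $\nabla\beta=b$. This proves Result I.

The layer is in particular the minimum among fields of charge $N$ that agree with it on the walls, or on all the faces of a cell.

For $\nu=0$ the range of Result I has simple lower bounds:

$$
kL_*\ge1\quad\text{always},\qquad kL_*\ge\frac{\sqrt2\,\pi}{3}\quad\text{if }|a|=|b|. \tag{18}
$$

At $\Pi=\Pi_*$ we have $f^2=(k^4+|S|^2+d^2)/(1+|S|^2)$. Suppose $k=|a|$; the other case is symmetric. Then $c^2k^4=k^2|p|^2$, $c^2|S|^2\le k^2$ and $c^2d^2\le k^2|q|^2$. So $cf\le k$, and (5) gives the first bound.

If $|a|=|b|$, then $f^2\le k^2(1+s^2c^2)$. The mean of $s^2c^2$ is $1/8$, so Jensen's inequality gives $kL_*\ge\frac\pi2(9/8)^{-1/2}$, which is the second bound. In this case also $kL_*\to\pi/2$ as $k\to0$.

Comparison with (6) proves the claim made in the Introduction. *If the side of the box of [5] across the layer is reduced from $2\pi\ell$ to $2\pi\ell/3$ or less, its Skyrmion is the ground state for all $K$, $\lambda$ and $\ell$.*

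The conditions (18) do not involve the area, so $N$ is arbitrary. The mean baryon density $j/(4\pi^2L)$ can also take any positive value.

For $\nu=0$, $|a|=|b|$ and $\Pi\ge k^4$, we obtain the exact equation of state of the sector in parametric form. Put $C_1=\Pi+k^2+j^2/4$ and $m=j^2/(4C_1)$. Then

$$
L=\sqrt{\frac{1+k^2}{C_1}}\;\mathbf K(m),\qquad
\min_\Sigma E=\mathcal A\Big[2\sqrt{(1+k^2)C_1}\;\mathbf E(m)-\Pi L\Big],
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $m$.

### 3.4 Nonlinear stability

**Result II.** *Let $\nu^2<1$ and $L<L_*$, and let $U_0$ be the layer. There is a constant $\Lambda$, depending only on the box, $a$, $b$ and $\nu$, such that for every $U\in\Sigma$*

$$
\min_{\alpha_0,\beta_0}\|U-U_0\|_{H^1}^2\le\Lambda\,\delta,\qquad \delta=\mathcal G_\nu(U)-\mathcal G_\nu(U_0). \tag{19}
$$

In the proof, $\lesssim$ hides constants of the same kind. By (16), $\Delta$ is now bounded away from zero. Since $\tilde p-p=\xi_xp-(p\cdot\nabla\xi)e$, equations (8), (11) and (12) give

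$$
\int\big(|\nabla\xi|^2+|Y-p|^2+|Z-q|^2\big)\lesssim\delta .
$$

The function $\xi$ vanishes on both walls, so Hardy's inequality gives $\int\xi^2/(L-x)^2\lesssim\delta$.

Put $\zeta=\Phi_1e^{-ia\cdot\mathbf y}/\cos H(x)$. Then

$$
|\cos H\,\nabla\zeta|=\Big|-sX+\frac{c\sin H}{\cos H}H'e+i(Y-p)\Big| .
$$

We have $h=H(x+\xi)$ and $X=H'(x+\xi)(e+\nabla\xi)$, and $\cos H$ is comparable to $L-x$. It follows that

$$
\big||\zeta|-1\big|\lesssim\frac{|\xi|}{L-x},\qquad |\cos H\,\nabla\zeta|\lesssim|\nabla\xi|+\frac{|\xi|}{L-x}+|Y-p| .
$$

On a bounded Lipschitz domain one has the weighted Poincaré inequality [17]

$$
\|\zeta-\bar\zeta\|_{L^2}\lesssim\|\mathrm{dist}(\cdot,\text{boundary})\,\nabla\zeta\|_{L^2},
$$

where $\bar\zeta$ is the mean. Applied to a fundamental cell, it gives $\|\zeta-\bar\zeta\|_{L^2}^2\lesssim\delta$. Consequently $\|\cos H\,(\zeta-\bar\zeta)\|_{H^1}^2\lesssim\delta$ and $(|\bar\zeta|-1)^2\lesssim\delta$. Choosing $\alpha_0=\arg\bar\zeta$ proves the estimate for $\Phi_1$. The argument for $\Phi_2$ is the same with the walls exchanged.

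Estimate (19) also controls the dynamics. With $\Phi=(\Phi_1,\Phi_2)\in\mathbb R^4$, the kinetic energy is the positive quadratic form

$$
\mathcal T(\dot\Phi)=\int\Big(|\dot\Phi|^2+\sum_i|\dot\Phi\wedge\partial_i\Phi|^2\Big).
$$

Let $V=(0,i\Phi_2)$ be the generator of isospin rotations, and let $I=2\mathcal T(\dot\Phi,V)$ be the isospin. Since $\mathcal G_\nu=E-\nu^2\mathcal T(V)$,

$$
\mathcal T(\dot\Phi)+E-\nu I=\mathcal T(\dot\Phi-\nu V)+\mathcal G_\nu. \tag{20}
$$

The left side is conserved by classical solutions that obey (2) and the natural boundary condition for the sliding phases. As long as such a solution in $\Sigma$ exists, its squared $H^1$ distance from the layers is thus bounded by $\Lambda$ times the initial excess of (20) over $\mathcal G_\nu(U_0)$.

Equation (20) has a second consequence. For $\nu\ne0$, the layer with $\beta_0=\nu t$ is a time-periodic solution, and it has the least total energy among all Cauchy data in $\Sigma$ with its isospin.

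### 3.5 The critical chemical potential

The thickness $L_*$ tends to zero as $\nu^2\to1$, so Result I does not yet locate the critical chemical potential of a given box. One more null Lagrangian does. Define

$$
f_0^2=6\pi k\sqrt{1+2k^2},\qquad \Pi_1=1+(1+k^2)f_0^2,\qquad L_1=\frac{\pi\min(|a|,|b|)}{2\sqrt{\Pi_1+k^2+k^4}} .
$$

None of these depends on $\nu$.

**Result III.** *If $L\le L_1$, then for every $\nu^2\le1$ the layer is the absolute minimum of $\mathcal G_\nu$ in $\Sigma$, unique up to the phases. If $\nu^2>1$, then in any box $\mathcal G_\nu$ is unbounded below on $\Sigma$, and no layer is even a local minimum. Thus for $L\le L_1$ the critical chemical potential is exactly*

$$
\bar\mu_c=\frac1{2\sqrt\lambda}. \tag{21}
$$

Let $\nu^2\le1$ and $L=L(\Pi)\le L_1$. From (3),

$$
\min(|a|,|b|)^2\le A\le1+k^2,\qquad \Pi-1\le C\le\Pi+k^2+k^4 .
$$

Hence $L(\Pi_1)\ge L_1$, so $\Pi\ge\Pi_1$ and $f^2\ge f_0^2>2k^2$. By (14), $G_4\ge\frac12|M-fS|^2$.

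Substituting $X=f(e+\nabla\xi)$ in (8) gives

$$
G_2=w(f^2-|p|^2)|\nabla\xi|^2+w\Gamma_Y+|Z-q|^2-2s^2J(\xi),
$$

where

$$
J(g)=g_x\,b\cdot(\nabla\beta-b)-\beta_x\,b\cdot\nabla g .
$$

The quantity $J(g)$ is the density of $dg\wedge(d\beta-b\cdot d\mathbf y)\wedge(b_ydz-b_zdy)$. So $\int J(g)=0$ whenever $g$ is Lipschitz and vanishes on the walls and near $\{h=0\}$.

Take $g=\chi_\varepsilon(h)s^2\xi$, where $\chi_\varepsilon$ rises from $0$ to $1$ on $[\varepsilon,2\varepsilon]$ with slope $O(1/\varepsilon)$. Both $s\chi_\varepsilon'$ and $sJ(h)=b\cdot(M_Z-X_xq)$ are bounded, so the term containing $\chi_\varepsilon'$ drops out as $\varepsilon\to0$. Using $X_x=f(1+\xi_x)$, we get

$$
-2\int s^2J(\xi)=4\int c\,\xi\;b\cdot\big(M_Z-fq-f\xi_xq\big).
$$

The absolute value of the integrand on the right, including the factor 4, is at most

$$
\tfrac12|M-fS|^2+8k^2\xi^2+\tfrac14c^2f^2\xi_x^2+16k^4\xi^2 .
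$$

Since $w\ge c^2$, we also have $w(f^2-|p|^2)\ge\frac12c^2f^2$. Therefore

$$
\int(G_2+G_4)\ge\int\Big[\tfrac14c^2f^2\xi_x^2-8k^2(1+2k^2)\xi^2+w\Gamma_Y+|Z-q|^2\Big]. \tag{22}
$$

By (17),

$$
c\ge\frac2\pi\Big(\frac\pi2-h\Big)\ge\frac{2f_0}\pi(L-x-\xi).
$$

Because $\xi$ vanishes on the walls, $\int(L-x-\xi)\xi\xi_x=\frac12\int\xi^2$. Expanding $\int\big((L-x-\xi)\xi_x-\xi/2\big)^2\ge0$ then gives

$$
\int(L-x-\xi)^2\xi_x^2\ge\frac14\int\xi^2 .
$$

The first term on the right of (22) is thus at least $\frac{f_0^4}{4\pi^2}\int\xi^2=9k^2(1+2k^2)\int\xi^2$. With (11) we arrive at

$$
\mathcal G_\nu(U)-\mathcal G_\nu(U_0)\ge\int\Big[k^2(1+2k^2)\xi^2+w\Gamma_Y+|Z-q|^2\Big].
$$

The right side vanishes only if $\xi=0$, $Y=p$ and $Z=q$. This proves the first statement.

For $\nu^2>1$ the mechanism is the loss of ellipticity noted for isospinning hopfions by Harland, Jäykkä, Shnir and Speight [18]. Take any smooth increasing profile $H$ from $0$ to $\pi/2$, keep the phases linear, and set

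$$
h=H(x)+\varepsilon\chi(x)\sin(n\,b\cdot\mathbf y),\qquad n\in\mathbb N .
$$

Choose $\chi\ne0$ supported inside $(0,L)$ where $w+|p|^2<0$. This is possible because $w+|p|^2=1-\nu^2$ at $h=\pi/2$.

The lateral part $X_\perp$ of $X$ is parallel to $Z$, so it contributes at most $(w+|p|^2)|X_\perp|^2$ to (1). The integral of the remaining terms is independent of $n$ and has no term linear in $\varepsilon$. For small $\varepsilon$, the change of $\mathcal G_\nu$ is therefore at most $\varepsilon^2(c_1-c_2n^2)$, with $c_2>0$ and both constants independent of $n$ and $\varepsilon$. Taking $n$ large proves the second statement.

The critical value in [5] is the one at which the coefficient $A$ of the reduced equation first vanishes. For $|a|=|b|$ this gives $\sqrt{1+k^2}/(2\sqrt\lambda)$, which is always larger than (21). Between the two values the reduced equation is still regular, but its solutions are not minima.

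## 4 Thick layers

We now show that the thickness must be restricted. Let $\nu=0$, $a=ke_y$ and $b=ke_z$, and let $\mathbb T$ be a square of side $2\pi n/k$, so that $N=n^2$. Define

$$
\bar R=\frac{\pi}{2L}\sqrt{\frac{\pi^2}{4L^2}+\frac{k^4}{8(1+k^2)}} .
$$

**Result IV.** *Suppose that $\bar R<1$ and*

$$
k^2(1-\bar R)^2>(1+k^2)\,\bar R\,(4+4\bar R+k^2). \tag{23}
$$

*Then, for all sufficiently large $n$, the second variation of $E$ at the layer has a negative direction in $\Sigma$.*

We use a long-wave modulation of Eckhaus type. Let $\omega=k/n$ and $g(x)=\int_0^x\cos2H$. The symmetry $H(L-x)=\pi/2-H(x)$ gives $g(L)=0$. For a constant $\tau>0$ take

$$
h=H(x+\xi),\qquad \xi=\varepsilon g(x)\cos\omega y,\qquad \alpha=k\Big(y+\frac{\varepsilon\tau}{\omega}\sin\omega y\Big),\qquad \beta=kz .
$$

With $\eta=\varepsilon\tau\cos\omega y$, the density (1) becomes

$$
W=\big[(1+k^2)h_x^2+k^2+k^4s^2c^2\big]+(2\eta+\eta^2)k^2c^2(1+k^2s^2+h_x^2)+(1+k^2s^2)h_y^2 .
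$$

The bracket equals $(1+k^2)(f^2\xi_x^2+2fh_x)-\Pi$, and the integral of $fh_x$ is fixed. Changing variable to $x+\xi$ shows that the first-order change of $\int c^2(1+k^2s^2+h_x^2)\,dx$ is $\int c^2(f^2-1-k^2s^2)\xi_x\,dx$. Hence the energy changes by

$$
\tfrac12\varepsilon^2\mathcal AL\,\big(Q+O(\omega^2)\big)+O(\varepsilon^3),
$$

where, with $\langle\cdot\rangle$ the average over $x$ on the layer,

$$
Q=\big\langle(1+k^2)f^2\cos^22H+2\tau k^2c^2(f^2-1-k^2s^2)\cos2H+\tau^2k^2c^2(1+k^2s^2+f^2)\big\rangle .
$$

Put $R=\langle f^2\rangle$. The symmetry of $H$ reduces this to

$$
Q=(1+k^2)\langle f^2\cos^22H\rangle+\tau k^2\langle(f^2-1)\cos^22H\rangle+\tau^2k^2\Big(\frac{1+R}2+k^2\langle s^2c^2\rangle\Big).
$$

Here $f^2=f(0)^2+k^4s^2c^2/(1+k^2)$ is a decreasing function of $\cos^22h$, and $dx=dh/f$. Chebyshev's integral inequality therefore gives

$$
\langle f^2\cos^22H\rangle\le R/2,\qquad \langle\cos^22H\rangle\ge1/2,\qquad \langle s^2c^2\rangle\le1/8 .
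$$

Also $f(0)\le\pi/(2L)$, so the Cauchy–Schwarz inequality applied to $R=L^{-1}\int f\,dh$ gives $R\le\bar R$. Thus

$$
Q\le\tfrac12(1+k^2)\bar R-\tfrac12\tau k^2(1-\bar R)+\tfrac18\tau^2k^2(4+4\bar R+k^2).
$$

Under (23) this quadratic is negative for some $\tau>0$. Taking $n$ large proves Result IV.

Condition (23) has three consequences.

1. For every $k$ it holds once $L$ is large enough.
2. As $k\to0$ with $kL$ fixed, it becomes $kL>\pi$. Since $kL_*\to\pi/2$, the range of Result I is within a factor of two of the best possible area-independent range in this limit.
3. For the thickness (6) and $k^2\le1/3$, we have $\bar R=\frac{k^2}8\sqrt{1+k^2/(1+k^2)}\le0.14\,k^2$. The left side of (23) then exceeds $0.9\,k^2$, and the right side is below $0.85\,k^2$.

So for $\ell^2\ge3\lambda/2$, a large periodic array of the Skyrmions of [5], at their original thickness and with sliding walls, is unstable. This does not conflict with [7], whose regime of interest is a narrow cavity.

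## 5 Conclusions

The original Skyrme model in a flat box has a topological bound that can be saturated. The saturating fields are the baryonic layers at pressure $\Pi\ge\Pi_*$. They are exact ground states of their sectors, with arbitrary baryon number and density, and for $\Pi>\Pi_*$ they satisfy a quadratic stability estimate against all perturbations in the sector. In thin boxes they remain ground states exactly up to $\bar\mu_c=1/(2\sqrt\lambda)$. Thick layers of large area are unstable.

These results concern massless pions and the wall conditions (2). They do not identify the ground state on a three-torus, and they do not address the breathers or the time-like windings of [5]. The exact thickness at which the layer stops being the minimum, between the ranges of Results I and IV, remains open.
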